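\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand\al{\alpha}
\newcommand\la{\lambda}
\newcommand\om{\omega}
\newcommand\ip[2]{\langle #1,#2\rangle}
\newcommand\Ind{\operatorname{Ind}}

\begin{document}
\title{Dirac series for complex $E_8$ via a Casimir inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, with no machine computation, of the Barbasch--Wong
classification of the Dirac series of complex $E_8$. The main tool is an
inequality obtained by tensoring a unitary representation with a
finite-dimensional one.
\end{abstract}

\maketitle

\section{Introduction}

Dirac operators entered representation theory through Parthasarathy's
construction of the discrete series \cite{P1}, and they yield a necessary
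condition for unitarity \cite{P2}. Vogan \cite{V4} refined this condition to
an invariant, the {\bf Dirac cohomology}. Huang and Pand\v zi\'c \cite{HP}
proved that it determines the infinitesimal character whenever it is nonzero.
The irreducible unitary representations of $G$ with nonzero Dirac cohomology
form the {\bf Dirac series} $\widehat G^d$.

\medskip
Let $G$ be a complex group. The members of $\widehat G^d$ with integral
infinitesimal character are induced from unitary characters, by work of
Enright \cite{E}. Barbasch and Pand\v zi\'c \cite{BP} conjectured that all
members are induced from unipotent representations. Ding and Dong \cite{DD}
reduced the question to a finite one for each $G$. It was settled for the
classical groups in \cite{BDW}, and for $E_6$ and $E_7$, using \texttt{atlas},
in \cite{D,DW2}.

The last case, $E_8$, is due to Barbasch and Wong \cite{BW}, and we know of no
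other proof. They use the non-unitarity certificates of \cite{V2,BDW} in Types
$A$ and $D$, and check the surviving parameters one by one. In Type $E$ they
compute by machine the signatures of $256+128+16$ spherical modules, and of two
nonspherical modules for $E_7$.

\medskip
We replace these lists and computations by one inequality
(Lemma~\ref{lem-main}), which bounds how much a translation functor can shorten
the infinitesimal character of a unitary module. No intertwining operator is
computed, and no classification of unitary representations of a smaller group
is used.

The unipotent representations that occur are the modules $J(\la,-s\la)$, in the
notation of Section~\ref{sec-complex}, where $\la$ is given below and $s$ is the
longest element of its integral Weyl group. Square brackets give coordinates in
the basis of fundamental weights.
\begin{equation}\label{eq-list}
\begin{array}{|c|c|c|c|}
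\hline
\text{Type}&\la&\text{Integral roots}&\text{Orbit}\\ \hline\hline
D_{k+l},\ k\ge l\ge2&(0,1,\dots,k-1,\frac12,\frac32,\dots,l-\frac12)
 &D_k\times D_l&\text{columns }[2k,2l-1,1]\\ \hline
E_6&\frac12[1,1,1,1,1,1]&A_5\times A_1&3A_1\\ \hline
E_7&\frac12[1,1,1,1,1,1,2]&D_6\times A_1&(3A_1)'\\ \hline
E_7&\frac12[1,1,1,1,1,1,1]&A_7&4A_1\\ \hline
E_8&\frac12[1,1,1,1,1,1,2,2]&E_7\times A_1&3A_1\\ \hline
E_8&\frac12[1,1,1,1,1,1,1,1]&D_8&4A_1\\ \hline
\end{array}
\end{equation}
These are the nontrivial representations from \cite[Theorem 1.1]{DW1} and
\cite[Sections 5.7--5.9]{BP} that appear in the theorem of \cite{BW}.

\begin{theorem}\label{thm-main}
Let $G$ be the complex Lie group of Type $E_8$, and let $\pi=J(\la,\la_R)$ be an
irreducible $(\mathfrak g,K)$-module. The following are equivalent.
\begin{itemize}
\item[(a)] $\pi\in\widehat G^d$.
\item[(b)] $2\la$ is regular integral and $\pi$ is unitary.
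\item[(c)] $2\la$ is regular integral and $\pi$ is the lowest $K$-type
subquotient of $\Ind_{LN}^G(\pi_u\otimes\chi\otimes{\bf1})$. Here $LN$ is a
parabolic subgroup and $\chi$ is a unitary character of the connected center of
$L$. The representation $\pi_u$ of $[L,L]$ is trivial on all simple factors but
at most one, where it is one of the representations \eqref{eq-list}.
\end{itemize}
The data in {\rm(c)} can be chosen so that the induced module is irreducible.
\end{theorem}

The implication (c)$\Rightarrow$(b) needs the unitarity of the representations
\eqref{eq-list}, which we quote. For the two representations of $E_8$ this was
an assumption in \cite{BW}, and it is now a theorem of Davis and Mason-Brown
\cite{DM}. The other implications do not use it.

\medskip
Several ingredients are borrowed. The division into cases by the lowest
$K$-type, and the enlargement of the Levi subgroup when a $K$-type is not bottom
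layer, come from \cite{B,BDW,BW}. Section~\ref{sec-A} is the Type $A$ argument of
\cite[Section 3.2]{BDW}, written without coordinates. We have not found
Lemma~\ref{lem-main} in the literature, but it has clear antecedents. It is
modeled on Parthasarathy's inequality. The Casimir operator on a tensor product
with a finite-dimensional module is used in \cite{Ko,EHW}. Comparing the lengths
of translated infinitesimal characters is the idea behind Vogan's weakly
unipotent representations \cite{V1}. The adjointness of the left and right
actions underlies the complete primeness result for unitary representations in
\cite{V3}.

\section{Preliminaries}

\subsection{Complex groups}\label{sec-complex}
For now $G$ is any connected complex reductive group with simply laced root
system $\Delta$, regarded as a real group. Let $K$ be a maximal compact subgroup,
$H=TA$ a Cartan subgroup with $T\subset K$, and $W$ the Weyl group. All Levi
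subgroups contain $H$. Roots have squared length $2$, and $\rho$ is the half sum
of a fixed positive system. We write $\{\xi\}$ for the dominant conjugate of a
weight $\xi$. The $K$-type with highest weight $\delta$ is $V(\delta)$, and we
also regard it as a holomorphic representation of $G$. Its Casimir eigenvalue is
$C(\delta)=\ip{\delta}{\delta+2\rho}$.

Let $X(\la_L,\la_R)$ be the principal series induced from the character of $H$
with differential $\la_L-\la_R$ on $T$ and $\la_L+\la_R$ on $A$. Let
$J(\la_L,\la_R)$ be its subquotient containing the lowest $K$-type
$V(\{\la_L-\la_R\})$. By \cite{Zh}, these are all the irreducible modules, and
the parameter is unique up to $W$. The module is Hermitian exactly when some
$w\in W$ fixes $\la_L-\la_R$ and sends $\la_L+\la_R$ to
$-\overline{(\la_L+\la_R)}$. Hermitian forms are normalized to be positive on the
lowest $K$-type.

For a real regular weight $\la$, put
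\[
\Phi=\{\al\in\Delta:\ip\la\al\in\mathbb Z\},\qquad
\Phi^+=\{\al\in\Phi:\ip\la\al>0\}.
\]
Let $\Pi$ be the set of simple roots of $\Phi^+$, and $\rho_\Phi$ its half sum.
A root with $\ip\la\al=1$ always lies in $\Pi$. For $S\subset\Pi$, let $W_S$ be
the group generated by the reflections in $S$, and $w_S$ its longest element.
For a Levi subgroup $L$, or a simple factor of one, put
$\Phi_L=\Phi\cap\Delta(L)$. Its positive roots are those in $\Phi^+$.

Let $s\in W(\Phi)$ be an involution such that $J_G:=J(\la,-s\la)$ is defined.
This module is Hermitian. If $s\in W(\Phi_L)$, we write $J_L$ for the module of
$L$ with the same parameter, or with its projection when $L$ is a simple factor.
We use two standard facts. Both come from category $\mathcal O$ through the
Bernstein--Gelfand equivalence; see \cite{BG}, \cite[Chapters 6 and 7]{J} and
\cite{So}.

\smallskip\noindent{\bf Translation.}
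Let $\om$ be a weight of $H$ and $\la_0=\la-\om$. Suppose that
\begin{equation}\label{eq-T}
\text{each }\al\in\Pi\text{ has either }\ip{\la_0}\al>0,
\text{ or }\ip{\la_0}\al=0\text{ and }\ip{s\la}\al>0.
\end{equation}
Then $J(\la_0,-s\la)$ is a direct summand of $V(\{-\om\})\otimes J_G$.

\smallskip\noindent{\bf Characters.}
In the Grothendieck group,
\begin{equation}\label{eq-char}
J_G=\sum_{y\in W(\Phi)}(-1)^{\ell(s)-\ell(y)}P_{y,s}(1)\,X(\la,-y\la),
\end{equation}
where $P_{y,s}$ are the Kazhdan--Lusztig polynomials of $W(\Phi)$. Only two
elementary properties of these are needed. If $s\in W_S$, they vanish for
$y\notin W_S$ and can be computed inside $W_S$. Also $P_{y,w_S}=1$ for all
$y\in W_S$.

\smallskip
The first property and induction in stages give
\begin{equation}\label{eq-ind}
J_G=\Ind_{LN}^G(J_L\otimes{\bf1})\quad
\text{if $s\in W(\Phi_L)$ and the simple roots of $\Phi_L$ lie in $\Pi$.}
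\end{equation}
The form on $J_G$ is then the induced form. By Frobenius reciprocity, it is
positive on a $K$-type $V$ if and only if the form on $J_L$ is positive on every
$(K\cap L)$-type occurring in $V$.

\subsection{Unitary modules with Dirac cohomology}\label{sec-dirac}
From now on $G$ is of Type $E_8$, with simple roots $\al_i$ and fundamental
weights $\om_i$. The nodes $1,3,4,5,6,7,8$ form a chain, and $2$ is attached to
$4$. The root lattice $P$ is also the weight lattice.

Let $\pi=J(\la,\la_R)$ be unitary. By \cite{HP} and \cite[Section 2.1]{BP},
\begin{equation}\label{eq-HD}
\pi\in\widehat G^d\iff 2\la\text{ is regular integral and }
V(\{2\la\}-\rho)\text{ occurs in }\pi\otimes V(\rho).
\end{equation}
Assume from now on that $\pi$ is unitary and $2\la$ is regular integral. Since
$\pi$ is Hermitian, $\la_R=-s\la$ for an involution $s\in W$. We conjugate the
parameter so that
\[
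\eta:=\la+s\la=k_1\om_1+\dots+k_8\om_8
\]
is dominant. Note that $\la$ itself need not be dominant. For a set $I$ of nodes,
let $L(I)$ be the corresponding Levi subgroup. Put $M=L(\{i:k_i=0\})$.

Since $s$ fixes $\eta$, it lies in $W(M)$. If $L$ is any Levi subgroup with
$s\in W(L)$, then $\la-s\la=2\la-\eta$ lies in the root lattice of $L$. The
stabilizer of $\la$ modulo that lattice is generated by reflections, so
$s\in W(\Phi_L)$. In particular $s\in W(\Phi)$ and $\pi=J_G$.

Let $L_1$ be a simple factor of a Levi subgroup. It is simply connected. We write
$\xi_1$ for the projection of a weight $\xi$ to the span of its roots. As $2\la$
is integral, $\Phi_{L_1}$ is the root system of the fixed algebra of an inner
automorphism of order at most $2$. Call $L_1$ {\bf ordinary} if $\Phi_{L_1}$ is
the root system of a Levi subgroup of $L_1$, possibly $L_1$ itself. By the
classification of inner involutions, factors of Type $A$ are ordinary. If $L_1$
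is not ordinary, there are two possibilities.
\begin{itemize}
\item $L_1$ is of Type $E$, and $\Phi_{L_1}$ is one of the subsystems in
\eqref{eq-list}. Each of these is unique up to conjugacy.
\item $L_1$ is of Type $D_{k+l}$, and $\Phi_{L_1}=D_k\times D_l$ with $k,l\ge2$.
In the usual coordinates $e_i$, the weight $\la_1$ has $k$ coordinates in
$\mathbb Z$ and $l$ in $\frac12+\mathbb Z$. Their absolute values are distinct.
For each absolute value $x$, let $f_x=\pm e_i$ be a coordinate vector with
$\ip\la{f_x}=x$.
\end{itemize}

\subsection{Bottom layer $K$-types}\label{sec-bottom}
Let $L=L(I)$ contain $M$, and let $L_1$ be a simple factor of $L$. A
$(K\cap L_1)$-type of $J_{L_1}$ has highest weight $\eta_1+\sigma$, with $\sigma$
in the root lattice of $L_1$. It is {\bf bottom layer} if $\eta+\sigma$ is
dominant for $G$. In that case it has the same multiplicity and signature in
$J_{L_1}$ as $V(\eta+\sigma)$ has in $\pi$ \cite[Section 2.7]{B}. So the form on
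$J_{L_1}$ is positive on every bottom layer type.

Dominance need only be checked at the nodes $j\notin I$ adjacent to $L_1$, where
it reads $k_j+\ip\sigma{\al_j}\ge0$. These nodes have $k_j\ge1$, so the condition
holds whenever $\sigma$ is zero or a root.

\subsection{A Casimir inequality}
The next lemma holds for any simply connected simple group in the setting of
Section~\ref{sec-complex}. We will apply it to $G$ and to simple factors of Levi
subgroups.

\begin{lemma}\label{lem-main}
Let $X=J(\la,-s\la)$ and $\eta=\la+s\la$. Let $\om\ne0$ be an integral weight
such that $\la_0=\la-\om$ satisfies \eqref{eq-T}. Suppose the form on $X$ is
positive on every $K$-type occurring in $V(\{\eta-\om\})\otimes V(\{\om\})$. Then
\begin{equation}\label{eq-main}
|\la|^2-|\la-\om|^2\le\ip{\{\eta-\om\}}{\{\om\}}.
\end{equation}
If $\eta=0$, the inequality is strict.
\end{lemma}

\begin{proof}
The action of $x\in\mathfrak k_0$ on $X$ is the sum $x^L+x^R$ of its holomorphic
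and antiholomorphic parts. Invariance of the form gives $(x^L)^*=-x^R$. Choose a
basis of $\mathfrak k_0$ with $\ip{x_i}{x_j}=-\delta_{ij}$. Give $F=V(\{-\om\})$
a $K$-invariant inner product, and give $F\otimes X$ the product form. The
operators
\[
\Omega_L=-\sum_i x_i\otimes x_i^L,\qquad \Omega_R=-\sum_i x_i\otimes x_i^R
\]
on $F\otimes X$ are adjoint to each other. Put $c=C(\{\om\})=C(\{-\om\})$ and
$\tau=\{\eta-\om\}$.

The summand $Y=J(\la_0,-s\la)$ of $F\otimes X$ has lowest $K$-type $V(\tau)$. Let
$v\ne0$ be a vector of this type in $Y$. Expanding the holomorphic Casimir
operator on $F\otimes X$ gives
\[
2\Omega_Lv=(|\la_0|^2-|\la|^2-c)\,v.
\]
The eigenvalue is real, so $(\Omega_Rv,v)=(\Omega_Lv,v)$.

Write $v=\sum_\delta v_\delta$ with $v_\delta\in F\otimes X(\delta)$, where
$X(\delta)$ is the isotypic component of type $V(\delta)$. Only those $V(\delta)$
that occur in $V(\tau)\otimes F^*=V(\tau)\otimes V(\{\om\})$ contribute. The
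$v_\delta$ are therefore orthogonal, and the nonzero ones have positive norm.
Expanding the Casimir operator of $K$ gives
\[
2(\Omega_L+\Omega_R)v_\delta=(C(\tau)-c-C(\delta))\,v_\delta .
\]
Hence $2(|\la_0|^2-|\la|^2-c)$ is the average of the numbers
$C(\tau)-c-C(\delta)$ with weights $(v_\delta,v_\delta)$. Finally,
\[
C(\delta)\le C(\tau+\{\om\})=C(\tau)+c+2\ip\tau{\{\om\}},
\]
with equality only for $\delta=\tau+\{\om\}$. This proves \eqref{eq-main}.

Suppose $\eta=0$, so that $V(\tau)=F$. The inclusion $Y\subset F\otimes X$ gives
a nonzero, hence surjective, map $F^*\otimes Y\to X$. The spherical vector is the
image of a $K$-fixed vector, and this lies in $F^*\otimes Y(\tau)$. So we can
choose $v$ with $v_0\ne0$, which makes the inequality strict.
\end{proof}

\subsection{General strategy}
Call $s$ {\bf parabolic} if $s=w_S$ for some $S\subset\Pi$. The proof has three
steps.
\begin{itemize}
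\item[(i)] We show that $s$ is parabolic, dividing into cases by the type of $M$
(Sections \ref{sec-A}--\ref{sec-E}).
\item[(ii)] By \eqref{eq-ind}, $\pi$ is then induced from a unitary module, and
Lemma~\ref{lem-main} identifies that module (Proposition~\ref{prop-list}).
\item[(iii)] A parity count shows that the Dirac cohomology is nonzero
(Proposition~\ref{prop-odd}).
\end{itemize}
For (i) we use the following criterion.

\begin{lemma}\label{lem-min}
Let $L\supset M$ be a Levi subgroup with $|\ip\eta\al|\le1$ for all
$\al\in\Delta(L)$. If the simple roots of $\Phi_L$ lie in $\Pi$, then $s$ is
parabolic.
\end{lemma}

\begin{proof}
For $\al\in\Phi_L^+$ we have $\ip\la{s\al}=\ip\eta\al-\ip\la\al\le0$, so
$s\al\notin\Phi^+$. Thus $s$ is the longest element of $W(\Phi_L)$.
\end{proof}

\section{Type $A$ Levi subgroups}\label{sec-A}
The argument for Type $A$ works for every ordinary factor.

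\begin{proposition}\label{prop-A}
Let $M_1$ be an ordinary simple factor of $M$. Then $\ip\la\al=1$, and hence
$\al\in\Pi$, for every simple root $\al$ of $\Phi_{M_1}$. If all factors of $M$
are ordinary, for instance of Type $A$, then $s$ is parabolic.
\end{proposition}

\begin{proof}
Let $M'$ be the Levi subgroup of $M_1$ with roots $\Phi_{M_1}$. By
\eqref{eq-ind}, the spherical module $J_{M_1}$ is induced from $J_{M'}$. The
adjoint type of $M_1$ is bottom layer. So for each simple factor $M''$ of $M'$,
the spherical module $J_{M''}$ is positive on the adjoint type.

Let $v$ be its spherical vector. Let $\la''$ be the projection of $\la$ to $M''$,
and $\rho''$ the half sum of $\Phi_{M''}^+$. In the notation of the proof of
Lemma~\ref{lem-main} we have $x_i^Rv=-x_i^Lv$, so
\[
(|\la''|^2-|\rho''|^2)(v,v)=-\sum_i(x_i^Lx_i^Lv,v)=-\sum_i(x_i^Lv,x_i^Lv)\le0.
\]
As $\la''$ is regular, integral and dominant for $\Phi_{M''}^+$, this forces
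$\la''=\rho''$. The last assertion follows from Lemma~\ref{lem-min} with $L=M$.
\end{proof}

We note one special case. If $M$ has a factor of Type $A_1$ with roots $\pm\al$,
then $\ip{s\la}\al=-\ip\la\al\ne0$. So $s$ is nontrivial on this factor, which
gives $\al\in\Phi$. Therefore
\begin{equation}\label{eq-A1}
\ip\la\al=\pm1.
\end{equation}

At most one factor of $M$ is not of Type $A$. In the next two sections we may
therefore assume that $M$ has a factor $M_1$ of Type $D$ or $E$ which is not
ordinary. The simple roots of $\Phi_M$ outside $M_1$ lie in $\Pi$.

\section{Type $D$ Levi subgroups}\label{sec-D}
One family of lowest $K$-types is postponed to the next section.

\begin{proposition}\label{prop-D}
If $M_1$ is of Type $D_n$ and $\eta$ is not of the form $k_1\om_1+\om_8$, then
$s$ is parabolic.
\end{proposition}

\begin{proof}
{\it Choice of $L$.} Write the simple roots of $M_1$ as $\beta_i=e_i-e_{i+1}$ for
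$i<n$ and $\beta_n=e_{n-1}+e_n$, with $\beta_1$ chosen as follows.
\[
\begin{array}{|c||c|c|c|c|c|}\hline
\text{Nodes of }M_1&2,3,4,5&1,\dots,5&2,\dots,6&2,\dots,7&2,\dots,8\\ \hline
\beta_1&\al_2&\al_1&\al_6&\al_7&\al_8\\ \hline
\end{array}
\]
We have $V(e_1)\otimes V(e_1)=V(2e_1)\oplus V(e_1+e_2)\oplus V(0)$, where
$e_1+e_2$ is a root and
\[
2e_1=2\beta_1+\dots+2\beta_{n-2}+\beta_{n-1}+\beta_n .
\]
So all three types are bottom layer, unless a node $j$ with $k_j=1$ is attached
to $\beta_1$. If there is no such node, take $L=M$ and $L_1=M_1$.

Such a node exists in just two cases. One is the fourth column with $k_8=1$,
which we have excluded. The other is the third column with $k_7=1$. In that case
$\la$ has a zero coordinate on $M_1$. Indeed, $s$ negates its five coordinates,
their absolute values are distinct, and $W(D_5)$ cannot change five signs.

We claim that also $k_8\ne0$. Otherwise, use the coordinates of the $D_7$ on the
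nodes $2,\dots,8$, in which $\al_8=e_1-e_2$ and $\eta$ projects to $e_1+e_2$.
Since $s$ fixes $e_1+e_2$, we have $\ip\la{e_1+e_2}=1$. By \eqref{eq-A1},
$\ip\la{e_1-e_2}=\pm1$. So $\la$ has a second zero coordinate, contradicting
regularity.

In this case we take $L=L(\{2,\dots,7\})$, which contains $M$, and let $L_1$ be
its factor of Type $D_6$. In the coordinates of $L_1$ we have $\eta_1=e_1$, and
the first coordinate of $\la_1$ is $\frac12$.

\smallskip
{\it The coordinates of $\la_1$.} Suppose that $x\ge1$ is the absolute value of
a coordinate of $\la_1$ and that $x-1$ is not. Take $\om=f_x$. Then $\la_1-\om$
is regular dominant for $\Phi_{L_1}^+$, and the left side of \eqref{eq-main} is
$2x-1$.

If $\eta_1=0$, Lemma~\ref{lem-main} applies to $J_{L_1}$ by our choice of $L$. It
gives $2x-1<1$, a contradiction.

If $\eta_1=e_1$, then $x\ge\frac32$ because $0$ is a coordinate. Here
$\{\eta_1-\om\}=e_1+e_2$, and
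\[
V(e_1+e_2)\otimes V(e_1)=V(2e_1+e_2)\oplus V(e_1+e_2+e_3)\oplus V(e_1).
\]
These highest weights differ from $\eta_1$ by a root or by zero, so the three
types are bottom layer. The lemma gives $2x-1\le1$, again a contradiction.

The absolute values are therefore $0,1,\dots,k-1$ and
$\frac12,\frac32,\dots,l-\frac12$, with $k,l\ge2$.

\smallskip
{\it The simple roots.} It follows that $\la$ has the value $1$ on all simple
roots of $\Phi_{L_1}$ except $\beta=f_{3/2}+f_{1/2}$, where it has the value $2$.
By Lemma~\ref{lem-min}, it remains to show that $\beta\in\Pi$.

If not, $\beta=\gamma+\gamma'$ for two roots on which $\la$ has the value $1$.
Then $\gamma,\gamma'\in\Pi$ and $\ip\gamma\beta=\ip{\gamma'}\beta=1$. The three
roots $f_{3/2}-f_{1/2}$ and $f_1\pm f_0$ lie in $\Pi$ and are orthogonal to
$\beta$. They have nonpositive inner product with both $\gamma$ and $\gamma'$, so
they are orthogonal to $\gamma$. Hence $\ip\gamma{f_{3/2}}=\frac12$ and
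$\ip\gamma{f_1}=0$. The roots $\gamma$ and $f_{3/2}-f_1$ then have inner product
$\frac12$, which is impossible.
\end{proof}

\section{Type $E$ Levi subgroups}\label{sec-E}
If $M_1$ is of Type $E$, then $\eta=k_7\om_7+k_8\om_8$. We treat this together
with the postponed family.

\begin{proposition}\label{prop-E}
If $\eta=k_7\om_7+k_8\om_8$ or $\eta=k_1\om_1+\om_8$, then $s$ is parabolic.
\end{proposition}

The proof has two parts. The first covers the following cases, where $j$ is the
only node adjacent to $L_1$.
\[
\begin{array}{|c|c|c|c|c|}\hline
&\eta&L&L_1&j\\ \hline\hline
\text{(i)}&k_7\om_7+k_8\om_8,\quad k_7\ge2&M&E_6&7\\ \hline
\text{(ii)}&k_7\om_7+k_8\om_8,\quad k_7\le1,\ k_8\ge3&L(\{1,\dots,7\})&E_7&8\\ \hline
\text{(iii)}&k_1\om_1+\om_8,\quad k_1\ge3&L(\{2,\dots,8\})&D_7&1\\ \hline
\end{array}
\]
In all other cases $|\eta|^2\le26$, the bound being attained by $\om_7+2\om_8$
and $2\om_1+\om_8$. The second part covers these.

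\subsection{Large lowest $K$-types}
In (i)--(iii), the weight $\eta$ is zero or minuscule on $L$. By
Lemma~\ref{lem-min}, we must show that the simple roots of $\Phi_L$ lie in $\Pi$.
Let $\zeta$ be the sum of the $\om_i$ over the nodes outside $L$, so that
$\Phi_L=\Phi\cap\zeta^\perp$. We are done if $\zeta$ is dominant for $\Phi^+$.
Suppose instead that $\ip\zeta\gamma<0$ for some $\gamma\in\Pi$.

Write $\eta=\eta_1+\eta_z$ with $\eta_z$ central for $L$. Then
$\la=\la_1+\frac12\eta_z+\la_A$. The term $\la_A$ is present only when $L$ has a
factor of Type $A_1$, and then it is half of a root in $\Pi\cap\Delta(L)$, by
\eqref{eq-A1}. So $\ip{\la_A}\gamma\le0$, and
\begin{equation}\label{eq-split}
2\le2\ip\la\gamma\le2\ip{\la_1}\gamma+\ip{\eta_z}\gamma .
\end{equation}
Let $\om=\gamma_1$. It is nonzero, since otherwise the right side of
\eqref{eq-split} would be $\ip\eta\gamma<0$. It is minuscule, since $\gamma$ is
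not a root of $L_1$.

The weight $\la_1-\om$ is regular dominant for $\Phi_{L_1}^+$. Indeed, let
$\beta\in\Phi_{L_1}^+$ have $\ip\gamma\beta=1$. As $\gamma$ is simple,
$\beta-\gamma\in\Phi^+$, and so $\ip\la\beta\ge2$.

Let $O$ be the $W(L_1)$-orbit of $\gamma$. The weights of $V(\{\om\})$ are the
projections of the members of $O$. These are negative roots, outside $L$ and not
orthogonal to $L_1$. The support of a root is connected, so each of them involves
$\al_j$. Thus $\eta$ is at most $-k_j$ on $O$.

Since $\om$ is minuscule, $\{\eta_1-\om\}=\eta_1-\gamma_1'$ for some
$\gamma'\in O$. (Make $\gamma$ antidominant for the stabilizer of $\eta_1$ in
$W(L_1)$.) The highest weights in $V(\{\eta_1-\om\})\otimes V(\{\om\})$ therefore
have the form $\eta_1+\gamma^*-\gamma'$ with $\gamma^*\in O$. We have
\[
\ip{\gamma^*-\gamma'}{\al_j}\ge-3,
\]
with equality only if $\gamma^*=-\al_j$ and $\gamma'-\al_j$ is a root. Equality
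is impossible in case (i), because no root of $E_7$ involves $\al_7$ twice. So in
each of (i)--(iii) all these types are bottom layer, and Lemma~\ref{lem-main}
applies to $J_{L_1}$.

Choose $\gamma''\in O$ with $\gamma''_1=\{\om\}$. The lemma gives
\[
2\ip{\la_1}\gamma\le\ip{\eta_1}{\gamma''}+|\om|^2-\ip{\gamma'_1}{\gamma''_1}
=\ip{\eta_1}{\gamma''}+\tfrac12|\gamma'-\gamma''|^2
\le\ip{\eta_1}{\gamma''}+3,
\]
where the last step uses $\gamma'\ne-\gamma''$. As $\eta_z$ is constant on $O$,
\eqref{eq-split} now gives
\[
2\le\ip\eta{\gamma''}+3\le3-k_j\le1.
\]
This contradiction settles (i)--(iii).

\subsection{Small lowest $K$-types}\label{sec-small}
Suppose $|\eta|\le7$. Since $M_1$ is not ordinary, $\la$ is not integral, and
$\Phi$ is of Type $D_8$ or $E_7\times A_1$. Let $\Phi_0$ be the component of Type
$D_8$ or $E_7$. It suffices to show that $s$ makes every simple root of $\Phi_0$
negative. Suppose instead that $\al\in\Pi\cap\Phi_0$ has $\ip{s\la}\al>0$.

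Let $\varpi_\beta$, for $\beta\in\Pi$, be the fundamental weights of $\Phi$. The
lattice $P$ has index $2$ in their span, and it contains $\rho_\Phi$. For $D_8$
this holds because $(7,6,\dots,0)$ is in the root lattice. For $E_7\times A_1$ it
holds because neither component of $\rho_\Phi$ is in the root lattice of its
factor.

Thus $\la-\rho_\Phi$ is a sum of fundamental weights, and one summand
$\varpi_\beta$ is not in $P$. Let $\om$ be whichever of $\varpi_\al$ and
$\varpi_\al+\varpi_\beta$ lies in $P$, and put $\la_0=\la-\om$. Then
$\la_0-(\rho_\Phi-\varpi_\al)$ is dominant for $\Phi^+$, so \eqref{eq-T} holds.
Lemma~\ref{lem-main}, applied to $\pi$ itself, gives
$2\ip{\la_0}\om+|\om|^2\le(|\eta|+|\om|)|\om|$. Hence
\begin{equation}\label{eq-small}
|\eta|\,|\om|\ge2\ip{\la_0}\om\ge2\ip{\rho_\Phi}\om-2|\varpi_\al|\,|\om|.
\end{equation}
The fundamental weights $\varpi$ of $\Phi_0$ have the following standard values.
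\[
\begin{array}{|c|c|c|}\hline
\Phi_0&\ip{\rho_\Phi}\varpi&|\varpi|^2\\ \hline\hline
D_8&7,\,13,\,18,\,22,\,25,\,27,\,14,\,14&1,\,2,\,3,\,4,\,5,\,6,\,2,\,2\\ \hline
E_7&17,\,\frac{49}2,\,33,\,48,\,\frac{75}2,\,26,\,\frac{27}2
 &2,\,\frac72,\,6,\,12,\,\frac{15}2,\,4,\,\frac32\\ \hline
\end{array}
\]
So $\ip{\rho_\Phi}\varpi\ge7|\varpi|$ for $D_8$, and
$\ip{\rho_\Phi}\varpi\ge11|\varpi|$ for $E_7$. It follows that
$\ip{\rho_\Phi}\om\ge7|\om|$. If $\om$ lies in the span of $\Phi_0$, this is the
triangle inequality. Otherwise $\beta$ is the root of $A_1$, and we use
$|\om|^2=|\varpi_\al|^2+\frac12\le\frac43|\varpi_\al|^2$.

Now \eqref{eq-small} gives $|\eta|\ge14-2\sqrt{12}>7$, a contradiction. The proof
of Proposition~\ref{prop-E} is complete.\qed

\section{Proof of the main theorem}
By Propositions \ref{prop-A}, \ref{prop-D} and \ref{prop-E}, we have $s=w_S$ for
some $S\subset\Pi$. Let $L$ be the Levi subgroup whose roots are those in the
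span of $S$. Then $S$ is the set of simple roots of $\Phi_L$. By \eqref{eq-ind},
\begin{equation}\label{eq-final}
\pi=\Ind_{LN}^G(J_L\otimes{\bf1}),\qquad\text{and $J_L$ is unitary.}
\end{equation}

\subsection{The inducing representation}

\begin{proposition}\label{prop-list}
For each simple factor $L_1$ of $L$, the module $J_{L_1}$ is trivial or is one of
the representations \eqref{eq-list}.
\end{proposition}

\begin{proof}
We work in $L_1$ and drop the subscripts. So $\Phi$ has full rank, and $s$ is the
longest element of $W(\Phi)$. If $L_1$ is ordinary, then $\la$ is integral. The
module is then finite-dimensional and unitary, hence trivial. Assume that $L_1$
is not ordinary.

Let $\la_0$ be regular dominant for $\Phi^+$, with $\om=\la-\la_0$ integral. Put
$\eta_0=\la_0+s\la_0$. Then $\eta-\om=\eta_0+s\om$, and so
$\ip{\{\eta-\om\}}{\{\om\}}\le\ip{\{\eta_0\}}{\{\om\}}+|\om|^2$. Thus
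Lemma~\ref{lem-main} gives
\begin{equation}\label{eq-cor}
2\ip{\la_0}\om\le\ip{\{\eta_0\}}{\{\om\}}.
\end{equation}

{\it Type $D_{k+l}$.} The element $s$ negates every $f_x$, except that it fixes
the one with the smallest $x$ in $D_k$ if $k$ is odd, and likewise in $D_l$.

First let $\la_0$ be obtained from $\la$ by lowering the absolute values to
$0,\dots,k-1$ and $\frac12,\dots,l-\frac12$, keeping the signs and the order
within each class. Then $\om=\sum d_xf_x$, where the integers $d_x\ge0$ are
nondecreasing in $x$ within each class. Let $d$ be the largest of them. Since
$k,l\ge2$, we have $\ip{\la_0}\om\ge d$. Since $\{\eta_0\}$ is $0$ or $e_1$,
\eqref{eq-cor} gives $2d\le d$. So $\la=\la_0$.

Next apply \eqref{eq-cor} to the spin weight
$\om=\frac12\sum_{x\notin\mathbb Z}f_x-\frac12\sum_{x\in\mathbb Z}f_x$. The new
$\la_0=\la-\om$ has coordinates $\frac12,\dots,k-\frac12$ and $0,\dots,l-1$.
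Again $\{\eta_0\}$ is $0$ or $e_1$, so $l(l-1)-k^2\le1$. As $k\ge2$, this forces
$l\le k$.

\smallskip
{\it Type $E$.} Let $\la_0$ be the weight in \eqref{eq-list} whose integral root
system has the same type as $\Phi$. Write $ij$ for $\al_i+\al_j$, and put
$\beta=\al_2+\al_3+\al_4+\al_5$. In all five cases, the integral simple roots of
$\la_0$ are $\beta$, the chain $45,\,13,\,24,\,56,\,34$ of Type $A_5$, and the
roots below.
\[
\begin{array}{|c||c|c|c|c|c|}\hline
\Phi&A_5\times A_1&D_6\times A_1&E_7\times A_1&A_7&D_8\\ \hline
\text{Further roots}&\text{none}&\al_7&\al_7,\ \al_8&67&67,\ 78\\ \hline
\end{array}
\]
The root $\beta$ is isolated in the first three cases. In the last two it is the
first node, joined to $45$ through $67$. The weight $\la_0$ has the value $2$ on
$\beta$ and the value $1$ on the other simple roots.

After conjugating, we may assume that these roots form $\Pi$. Then
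$\la_0=\rho_\Phi+\varpi_\beta$. The weight $\la-\la_0$ is integral, because $\la$
and $\la_0$ both have values in $\frac12+\mathbb Z$ on the roots outside $\Phi$.
The identity
\[
2\al_2=\beta+(\al_2+\al_4)-(\al_3+\al_4)-(\al_4+\al_5)
\]
shows that $\ip{\rho_\Phi}{\al_2}=0$. Since $\la$ is regular, $\xi=\la-\rho_\Phi$
is therefore a nonempty sum of fundamental weights of $\Phi$. We apply
\eqref{eq-cor} with $\om=\xi-\varpi_\beta$.

If $\Phi\ne A_7$, then $\eta_0=0$, so
$\ip{\la_0}\xi\le\ip{\la_0}{\varpi_\beta}$. When $\beta$ is isolated,
$\ip{\la_0}{\varpi_\beta}=1$, and $\la_0$ is at least $\frac52$ on every other
fundamental weight. For $D_8$ the corresponding numbers are $8$ and $13$. In both
cases $\xi=\varpi_\beta$, so $\la=\la_0$.

If $\Phi=A_7$, number the fundamental weights
$\varpi_1=\varpi_\beta,\dots,\varpi_7$, and write $\xi=\sum n_i\varpi_i$. Then
\[
\eta_0=\varpi_1-\varpi_7,\quad|\eta_0|^2=\tfrac32,\quad|\varpi_i|^2\le2,\quad
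2\ip{\la_0}{\varpi_i}=(8-i)(i+\tfrac14).
\]
The right side of \eqref{eq-cor} is at most
$\sqrt3\,(1+\sum n_i)\le\frac74(1+\sum n_i)$. Multiplying by $4$, we get
\[
28n_1+47n_2+58n_3+61n_4+56n_5+43n_6+22n_7\le42.
\]
So $\xi$ is $\varpi_1$ or $\varpi_7$. The element $-s\in W(E_7)$ commutes with
$s$ and exchanges these two choices, so both give the module in \eqref{eq-list}.
\end{proof}

\subsection{Dirac cohomology}

\begin{proposition}\label{prop-odd}
The multiplicity of $V(\{2\la\}-\rho)$ in $\pi\otimes V(\rho)$ is odd.
\end{proposition}

\begin{proof}
Put $E=V(\rho)\otimes V(\{2\la\}-\rho)$. By \eqref{eq-char} with $s=w_S$ and
Frobenius reciprocity, the multiplicity is a signed sum of the dimensions of the
weight spaces $E_{\la+y\la}$, over $y\in W_S$. The character
$\prod_{\al>0}(e^{\al/2}+e^{-\al/2})$ of $V(\rho)$ is congruent modulo $2$ to the
Weyl denominator. By Weyl's formula,
\[
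\operatorname{ch}E\equiv\sum_{w\in W}e^{2w\la}\pmod2 .
\]
For $y\ne1$ we have $|\la+y\la|<|2\la|$. So only the term $y=1$ is odd.
\end{proof}

The same proof applies to each representation in \eqref{eq-list}, and shows that
its Dirac cohomology is nonzero.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By \eqref{eq-HD}, (a) implies (b). By \eqref{eq-HD} and
Proposition~\ref{prop-odd}, (b) implies (a). By \eqref{eq-final} and
Proposition~\ref{prop-list}, (b) implies (c) with an irreducible induced module,
since the center of $L$ acts on $J_L$ by a unitary character.

For (c)$\Rightarrow$(b), we need the representations \eqref{eq-list} to be
unitary. In Type $D$ this is proved in \cite{B}. In Type $E$, each of them is
annihilated on both sides by the maximal ideal of infinitesimal character $\la$.
That ideal is the unipotent ideal of the listed orbit, by \cite[Table D.1]{LMM}
and \cite{MM}. By \cite[Theorem 1.1]{DM}, an irreducible Harish-Chandra bimodule
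annihilated on both sides by a unipotent ideal is unitary.
\end{proof}

\end{document}
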